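\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem*{assum}{Standing assumption}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\Lam}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Taut foliations from knot diagrams with cycles of twist regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santoro gave a diagrammatic criterion for a knot to be persistently foliar, which requires two plane graphs recording the twist regions to be trees. We extend it to plane graphs with cycles, under conditions on the signs and lengths of the twist regions. For example, a knot that is the closure of a positive braid on three or more strands, with all exponents at least two, is persistently foliar. A second criterion allows arbitrary signs when the twist regions are longer. It follows that every knot with a prime, twist-reduced closed braid diagram having more than one twist region, and at least nine crossings in each, is persistently foliar.
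\end{abstract}

\maketitle

\section{Introduction}

A knot $K\subset S^3$ is \emph{persistently foliar} if, for every non-meridional slope, its exterior has a coorientable taut foliation meeting the boundary transversely in parallel curves of that slope. When the slope is rational the foliation extends over the Dehn filling, which is therefore neither reducible nor an $L$-space. Delman and Roberts conjecture that, conversely, a knot without reducible or non-trivial $L$-space surgeries is persistently foliar \cite{DR2}.

They proved this for many composite knots and many plumbings \cite{DR2,DR1}, and announced it for alternating and Montesinos knots. Lyu proved that non-$L$-space $(1,1)$-knots are persistently foliar \cite{Lyu}. For positive braid knots of genus $g$, foliations with slopes below $2g-1$ were built by Krishna \cite{Kr} and Nie \cite{Nie}. Our starting point is a diagrammatic criterion of Santoro \cite{S}; a criterion for links was later given by Santoro and Zhou \cite{SZ}.

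A \emph{twist region} of a diagram is a maximal chain of bigons, or a crossing adjacent to no bigon.

\begin{assum}
$D\subset S^2$ is a diagram of a knot $K$ with more than one twist region. Every twist region is alternating and has at least two crossings.
\end{assum}

The \emph{weight} $n(e)$ of a twist region $e$ is its number of crossings. Its \emph{sign} $\eps(e)$ is $+1$ if it is right-handed and $-1$ otherwise. By a \emph{region} we mean a complementary region of $D$ other than a bigon. A twist region has two \emph{sides}, the regions running along it, and two \emph{ends}. Let $\G$ be the graph with a vertex for each region and, for each twist region, an edge joining its sides. A checkerboard colouring in green and red splits $\G$ into the two graphs $\G_g$ and $\G_r$ of \cite{S}.

\begin{teo}[Santoro \cite{S}]\label{santoro}
If $\G_g$ and $\G_r$ are trees and some weight is greater than two, then $K$ is persistently foliar.
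\end{teo}

Our main theorem allows cycles. We regard two vertices joined by several edges as a $2$-connected graph. A \emph{block} is a maximal $2$-connected subgraph, or an edge lying on no cycle.

\begin{teo}\label{main}
Suppose that:
\begin{enumerate}
\item $\G$ has no loops, and every $2$-connected subgraph of $\G$ has a vertex at which all edges of that subgraph have the same sign;
\item some block of $\G$ either has all weights greater than two, or has all edges of one sign and at least one weight greater than two.
\end{enumerate}
Then $K$ is persistently foliar.
\end{teo}

In particular, ``$\G_g$ and $\G_r$ are trees'' can be replaced in Theorem~\ref{santoro} by ``$\G$ has no loops, and no cycle contains edges of both signs''.

\begin{example}
For the pretzel knot $P(-2,3,7)$, the graph $\G$ is a triangle together with two isolated vertices. Condition (1) holds, but the knot has lens space surgeries \cite{FS}. So (2) cannot be weakened to the existence of a weight greater than two.
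\end{example}

The second theorem trades the condition on cycles for longer twist regions. Call a region \emph{smooth} if it is not an end of any twist region. The terms \emph{prime} and \emph{twist-reduced} have their usual meaning \cite{FP}.

\begin{teo}\label{second}
Let $D$ be prime and twist-reduced. Suppose that all weights are at least $12$, or that they are at least $9$ and $\G$ has no triangles. Suppose also that $D$ has either
\begin{itemize}
\item a smooth region which is a side of twist regions of both signs, or
\item two smooth regions such that every generic path between them crosses $D$ at least four times.
\end{itemize}
Then $K$ is persistently foliar.
\end{teo}

\subsection{Applications to braids and plats}
The result on braids in \cite{S} needs an odd number of strands and restricts the order in which the generators occur. The next two corollaries need neither.

\begin{cor}\label{braids}
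Let the knot $K$ be the closure of $\sigma_{i_1}^{a_1}\cdots\sigma_{i_k}^{a_k}\in B_m$, with $m\ge3$ and all $|a_j|\ge 2$. Suppose that the sign of $a_j$ depends only on the parity of $i_j$, as it does for a positive braid. Then $K$ is persistently foliar.
\end{cor}

\begin{cor}\label{parallel}
Let $D$ be prime and twist-reduced, with all weights at least $9$ and with arbitrary signs. Suppose that the two strands of every twist region are oriented in the same direction, as they are if $D$ is a closed braid. Then $K$ is persistently foliar.
\end{cor}

A $2m$-plat diagram consists alternately of \emph{short rows}, made of powers of $\sigma_2,\sigma_4,\dots,\sigma_{2m-2}$, and \emph{long rows}, made of powers of $\sigma_1,\sigma_3,\dots,\sigma_{2m-1}$. The first and last rows are short.

\begin{cor}\label{plats}
Let the knot $K$ be a $2m$-plat, $m\ge3$, in which all exponents have absolute value at least two, and some exponent in a short row has absolute value at least three. If $m$ is odd, or if the signs alternate along no long row, then $K$ is persistently foliar.
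\end{cor}

\begin{rem}
We expect that $K$ is persistently foliar whenever $D$ is prime and twist-reduced and all weights are at least three. We do not prove this, even with a larger constant in place of three. What remains are the diagrams that violate condition (1) of Theorem~\ref{main} and do not satisfy the hypotheses of Theorem~\ref{second}.
\end{rem}

\textbf{Outline of the proofs and structure of the paper.}
From \cite{S} we take the idea of building a branched surface out of twice-punctured crossing discs and a boundary-parallel torus with two meridional cusps, and of concluding with theorems of Li and of Delman and Roberts. These are recalled in Section~\ref{background}. The remaining sectors in \cite{S} lie in the projection sphere, and this is where trees are needed. In Section~\ref{criterion} we allow a more general system of discs. In Section~\ref{proofmain} we prove Theorem~\ref{main} using discs spanning the level curves of a height function on the regions, in the spirit of Gabai's disc decompositions for alternating links \cite{G2}. In Section~\ref{proofsecond} we prove Theorem~\ref{second} using only one or two discs. Tautness then comes from an Euler characteristic count, in the tradition of \cite{Me,FP,BFT,LMP}. The corollaries are proved in Section~\ref{applications}.

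\section{Background on branched surfaces and sutured manifolds}\label{background}

We use the terminology of \cite[Section 2]{S}. In a sutured manifold $(Y,\gamma)$, the surface $R_+$ is cooriented into $Y$ and $R_-$ out of $Y$. The sutured manifold is \emph{taut} if $Y$ is irreducible and $R_+\cup R_-$ is incompressible and norm minimising in $H_2(Y,\gamma)$. A sutured ball in which $R_+$ and $R_-$ are connected and non-empty is a product, and hence taut.

\begin{lemma}[{\cite[Lemma 3.5]{G1}}]\label{gabai}
If a sutured manifold decomposition of $(Y,\gamma)$ yields a taut sutured manifold, then $(Y,\gamma)$ is taut or is a solid torus without sutures.
\end{lemma}

For a branched surface $B\subset M$ we write $N_B$ for a fibred neighbourhood, and $\partial_hN_B$, $\partial_vN_B$ for its horizontal and vertical boundary. The exterior of a cooriented $B$ is a sutured manifold with $R_+\cup R_-=\partial_hN_B$. A \emph{sink disc} is a disc sector such that the cusp direction points inwards along all branch arcs in its boundary. We include sectors meeting $\partial M$, usually called half sink discs. Following \cite{L1,L2}, $B$ is \emph{laminar} if:
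\begin{itemize}
\item its exterior is irreducible and contains no monogon;
\item in the exterior, $\partial_hN_B$ is incompressible and $\partial$-incompressible, and $\partial M\setminus N_B$ is incompressible;
\item no component of $\partial_hN_B$ is a sphere or a disc properly embedded in $M$;
\item $B$ has no Reeb branched surface, trivial bubble or sink disc.
\end{itemize}
There is no Reeb branched surface if $B$ carries no torus and no properly embedded annulus. A trivial bubble comes from a complementary product ball on the interior of whose horizontal boundary the projection $N_B\to B$ is injective.

\begin{teo}[Li \cite{L2}]\label{li}
Let $M$ be a compact orientable $3$-manifold bounded by tori, and let $B\subset M$ be laminar. Let $T_1,\dots,T_r$ be the boundary components that meet $B$, and suppose that each $T_i\setminus B$ is a union of bigons. Suppose that $B\cap T_i$ fully carries a union of closed curves of slope $s_i$, and that $B$ carries no torus. Then $B$ fully carries a lamination meeting each $T_i$ in closed curves of slope $s_i$.
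\end{teo}

For several boundary components see \cite{KR} and \cite[Section 2]{S}. As explained in the latter, the proof splits $B$ in a collar of the $T_i$ until its boundary consists of curves of slopes $s_i$, and caps these with meridian discs. The resulting branched surface $\widehat B$ in the filled manifold fully carries the capped-off lamination.

A cooriented branched surface is \emph{taut} if its exterior is taut and every sector meets a closed curve positively transverse to it. If $B$ fully carries $\Lam$, we arrange that $\partial_hN_B\subset\Lam$. Cutting $N_B$ along $\Lam$ then gives a union of interval bundles. A component of $\partial_vN_B$ has the \emph{noncompact extension property} if the bundle containing it is noncompact.

\begin{teo}[{Delman--Roberts \cite[Proposition 3.10]{DR1}}]\label{dr}
Let $B$ be a taut branched surface in the interior of a knot exterior $X$, fully carrying a lamination. Suppose that the complementary region containing $\partial X$ is a collar of $\partial X$, whose vertical boundary consists of two meridional annuli with the noncompact extension property. Then the knot is persistently foliar.
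\end{teo}

\section{From systems of discs to foliations}\label{criterion}

\subsection{Straight systems}
Let $\mathbb D\subset\mathbb C$ be the unit disc. Enclose each twist region $e$ in a ball $V_e=\mathbb D\times[0,1]$, which meets $S^2$ in $[-1,1]\times[0,1]$ and meets $K$ in the two \emph{strands}
\[
t\longmapsto\bigl(\pm\tfrac12\exp(i\pi\eps(e)n(e)t),\,t\bigr).
\]
Outside these balls $K$ lies in $S^2$. The endpoints of the strands cut the circle $\partial V_e\cap S^2$ into four arcs. The two that border the sides of $e$ are the \emph{side arcs}.

Let $\nu K$ be a thin tubular neighbourhood of $K$. For a set $I$ of twist regions, let $Y_I$ be the exterior of $\nu K\cup\bigcup_{e\in I}V_e$. Its boundary consists of annuli in $\partial\nu K$, called \emph{tubes}, and, for each $e\in I$, the annulus $A_e=\partial\mathbb D\times[0,1]$ and two pairs of pants in $\mathbb D\times\{0,1\}$.

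\begin{defn}
A union $S$ of disjoint oriented discs properly embedded in $Y_I$ is a \emph{straight system} if:
\begin{itemize}
\item[(S1)] each disc meets a tube, $\partial S$ meets each pair of pants in arcs joining distinct boundary circles, and $\partial S$ meets each tube and each $A_e$ in coherently oriented spanning arcs, possibly none;
\item[(S2)] for each $e\in I$, some arcs of $\partial S\cap\partial V_e$ cross $A_e$, and all that do are parallel in $\partial V_e\setminus\nu K$ to the same side arc.
\end{itemize}
\end{defn}

The arcs of $\partial S\cap A_e$ run from one pair of pants, the \emph{tail} of $e$, to the other, its \emph{head}. Give the head the sign $\eps(e)$ and the tail the sign $-\eps(e)$. Any choice of signs on the tubes now makes $Y_I$ a sutured manifold. Its sutures are the cores of the $A_e$ and the circles where a tube meets a pair of pants of the opposite sign.

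Orient $K$. A strand of $e\in I$ is \emph{ascending} if it runs from the negative pair of pants to the positive one, and \emph{descending} otherwise. It is \emph{available} if $n(e)\geq3$, or if $n(e)=2$ and its endpoints are not those of the side arc in (S2).

\begin{prop}\label{crit}
Let $S\subset Y_I$ be a straight system. Suppose that:
\begin{itemize}
\item[(a)] for all choices of signs on the tubes, decomposing $Y_I$ along $S$ gives a connected taut sutured manifold $Y'$;
\item[(b)] there are distinct $e_1,e_2\in I$ such that $e_1$ has an available ascending strand and $e_2$ has an available descending strand.
\end{itemize}
Then $K$ is persistently foliar.
\end{prop}

The proof occupies the rest of this section.

\subsection{The branched surface $B$}
Let $X$ be the exterior of a neighbourhood of $K$ thinner than $\nu K$, so that $T=\partial\nu K$ cuts a collar off $X$. For each $e\in I$, drill out the crossing circle $\partial\mathbb D\times\{\frac12\}$, creating a boundary torus $T_e$. Call the result $M$. Outside the collar, $M$ is obtained from $Y_I$ by gluing the two pairs of pants of each $e\in I$ by the rotation through $\pi\eps(e)n(e)$. They become a single pair of pants $P_e$, with one \emph{outer} boundary circle on $T_e$ and two \emph{inner} ones on $T$. The annulus $A_e$ closes up to $T_e$. We recover $X$ by filling $T_e$ along the slope $s_e$ of the helix $t\mapsto(\exp(i\pi\eps(e)n(e)t),t)$.

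Give the sign $+$ to the tubes met in going along $K$ from the ascending strand in (b) to the descending one, and the sign $-$ to the others. The signs coorient the tubes and the $P_e$. Smoothing accordingly, we obtain a cooriented branched surface
\[
B=T\cup\bigcup_{e\in I}P_e\cup S\subset M .
\]
At the inner circles around the two strands in (b), each pair of pants meets a tube of its own sign. There $T$ has a cusp facing the collar, and the cusp direction points into $P_e$. We call these the two \emph{cusp circles}. At every other inner circle $T$ is smooth and the cusp direction points out of $P_e$. The exterior of $B$ consists of $Y'$ and of the collar, with two meridional annuli as its vertical boundary. Both pieces are taut.

It remains to position $\partial S$ on $P_e$. Each of the two pairs of pants contributes a \emph{bunch} of parallel arcs from the outer circle to an inner circle, and possibly some arcs joining the inner circles. We make the bunches narrow and all these arcs disjoint. If $n(e)$ is odd, the two bunches end on different inner circles. If $n(e)$ is even they end on the same one, and we displace one bunch slightly to one side of the other.

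Orient the train track $B\cap T_e$ as the boundary of $B$. If $\eps(e)=+1$, then $P_e$ is cooriented from tail to head, so its outer circle turns in the right-handed sense about this direction. If $\eps(e)=-1$ it turns in the left-handed sense. In both cases it turns in the same sense as the helix. By (S2), each arc of $\partial S\cap A_e$, followed by a positively oriented path of angle $\theta$ on the outer circle, is therefore a closed curve of slope $s_e$. Here $\theta=\pi n(e)$ if $n(e)$ is odd. If $n(e)$ is even then $\theta=\pi n(e)\pm\delta$, with $\delta>0$ small and the sign determined by the side of the displacement. We choose this side as follows.
\begin{itemize}
\item If $n(e)=2$, we make $\theta=2\pi+\delta$.
\item If $n(e)\ge4$, we make the cusp direction of one bunch point away from the strip between the two bunches. This is possible because the cusp direction is a fixed normal direction to that bunch.
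\end{itemize}

\begin{lemma}\label{slope}
The complement of $B$ in $T_e$ is a union of bigons, and $B\cap T_e$ fully carries a union of closed curves of slope $s_e$.
\end{lemma}

\begin{proof}
The first claim holds because the arcs in $A_e$ are coherently oriented. Since $\theta>2\pi$, the closed curves just described together give a positive weight to every branch. This weight system has slope $s_e$.
\end{proof}

\begin{lemma}\label{sink}
$B$ has no sink disc.
\end{lemma}

\begin{proof}
Cusp directions point out of the discs of $S$. A sector in $T$ is an annulus, or a rectangle between coherently oriented arcs of $\partial S$. One of those arcs has its cusp direction pointing out of the rectangle.

Since $e_1\ne e_2$, each $P_e$ has an inner circle $x$ that is not a cusp circle. Let $y$ be the other inner circle. A sector meeting $x$ is not a sink disc. A sector of $P_e$ that misses $x$ is a strip between two arcs joining the outer circle to $y$. If these arcs belong to the same bunch they are coherently oriented, and one cusp direction points outwards. Otherwise $n(e)$ is even. If $n(e)\geq4$, one cusp direction points outwards by our choice. If $n(e)=2$, the strand through $y$ is not available, so the cusp direction along $y$ points outwards.
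\end{proof}

\begin{lemma}\label{weights}
Let $F\subset N_B$ be a compact surface transverse to the fibres, with $\partial F\subset\partial M\cup\partial_vN_B$. Suppose that $\partial F$ runs the whole length of each component of $\partial_vN_B$ that it meets. Then $F$ does not pass through $S$, and $\partial F$ runs along no branch arc contained in $\partial S$. Consequently $F$ covers all sectors of a given $P_e$ equally often.
\end{lemma}

\begin{proof}
Weight each sector by the number of times $F$ covers it. Go once around a meridian of a tube meeting $S$, in the common cusp direction of the arcs of $\partial S$. At each arc the weight increases by the weight of the disc attached there, plus the number of times $\partial F$ runs along the arc. Both numbers must vanish. By (S1), all discs of $S$ have weight zero.

Now follow the vertical boundary along an arc of $\partial S$ in a pair of pants, towards an inner circle. If the adjacent tube has the same sign as the pair of pants, it continues along $\partial S$ into the tube. Otherwise it turns along the inner circle up to the next point of $\partial S$ and then, by coherence, follows $\partial S$ into the tube. In either case $\partial F$ cannot run along it.
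\end{proof}

\begin{lemma}\label{laminar}
$B$ is laminar and carries no torus.
\end{lemma}

\begin{proof}
By Lemma~\ref{weights}, a carried torus or properly embedded annulus would be a union of copies of tubes and of the $P_e$. Its Euler characteristic is zero, so no $P_e$ occurs. The tubes next to a cusp circle then have weight zero, and hence so do all tubes. Thus no such surface exists.

The exterior of $B$ is taut, which gives irreducibility and the incompressibility of $\partial_hN_B$. The surface $\partial M\setminus N_B$ consists of bigons and $\partial X$, so it is incompressible in the exterior. Since $B$ is cooriented there is no monogon. For the same reason a $\partial$-compressing disc would meet a bigon in an arc with both ends on one side, and could be pushed to a compressing disc. Every component of $\partial_hN_B$ meets $\partial_vN_B$, so none is a sphere or a properly embedded disc. There is no trivial bubble, because both sides of $S$ face $Y'$. Lemma~\ref{sink} completes the proof.
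\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
By Lemmas~\ref{slope} and~\ref{laminar} and Theorem~\ref{li}, $B$ fully carries a lamination $\Lam$ meeting each $T_e$ in curves of slope $s_e$. We check that $\widehat B\subset X$ satisfies the hypotheses of Theorem~\ref{dr}.

The exterior of $\widehat B$ is obtained from that of $B$ by attaching product balls along the bigons in the tori $T_e$. The bigons become product discs, so this exterior is taut by Lemma~\ref{gabai}. Both sides of a sector in $S$ or in some $P_e$ face the connected manifold $Y'$, so such a sector meets a closed transversal. Positive tubes are cooriented from the collar to $Y'$, and negative tubes from $Y'$ to the collar. Both kinds occur, so the sectors in $T$ also meet closed transversals. These curves remain transverse after the splitting, and the cores of the filling tori are transversals through the meridian discs. Hence $\widehat B$ is taut.

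Cut $N_B$ along $\Lam$, and suppose that the interval bundle containing the vertical annulus of the cusp circle in $P_{e_i}$ is compact. Lemma~\ref{weights} applies to its middle surface $F$. Since $\partial F$ runs along the cusp circle, $F$ covers $P_{e_i}$. So $F$ meets $T_{e_i}$ in closed curves parallel to the outer circle of $P_{e_i}$. This is impossible, as $F$ is disjoint from $\Lam$ and $s_{e_i}$ is a different slope. The bundle is therefore noncompact. Passing to $\widehat B$ only removes collars along $\partial M$ from its base and adds discs, so it stays noncompact. Theorem~\ref{dr} now applies.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

In this section $D$ satisfies the hypotheses of Theorem~\ref{main}, and $I$ is the set of all twist regions. Replace each twist region by a single edge, its \emph{axis}, separating its two sides. This turns $D$ into a trivalent graph $\Lambda\subset S^2$ whose faces are the regions. The manifold $Y_I$ is the exterior of a regular neighbourhood $N$ of $\Lambda$, and the pairs of pants correspond to the vertices of $\Lambda$.

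\subsection{Heights}
Call a total order on the vertices of a subgraph of $\G$ \emph{good} if, in every cycle, the two edges at the lowest vertex have the same sign.

\begin{lemma}\label{orders}
There are an edge $e$ of weight greater than two and two good orders on $\G$ with the following property. The orders compare the endpoints of an edge differently if and only if that edge has the same endpoints as $e$.
\end{lemma}

\begin{proof}
Good orders on the blocks of a graph can be merged into a good order on the graph. To do so, realise them by real heights, translate these along the block forest so that they agree at cut vertices, and break ties. By induction, every subgraph of $\G$ has a good order: in a $2$-connected subgraph, put lowest the vertex given by condition (1). So it is enough to find the two orders on the block given by condition (2).

If all edges of this block have one sign, every order is good. Take $e$ of weight greater than two, and put its endpoints highest, in either order.

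Otherwise all weights in the block exceed two. Take a good order. Let $v$ be the highest vertex with a higher neighbour, and let $e$ join $v$ to such a neighbour $u$. Move $u$ to just below $v$. The vertices above $v$ were pairwise non-adjacent, so only the edges between $u$ and $v$ are reversed. A cycle whose lowest vertex changes lies among $v$ and the vertices above it, so it consists of two edges between $u$ and $v$. These have the same sign, and the new order is good.
\end{proof}

Given a good order, choose an injective real function $h$ on the regions. We require that $h$ be increasing on the green regions, decreasing on the red ones, and larger on every green region than on every red one. Thus a green cycle has equal signs where $h$ is least, and a red cycle has equal signs where $h$ is greatest. From now on, ``higher'' refers to $h$.

\subsection{Level discs}
Extend $h$ linearly over the triangles of the cell decomposition of $S^2$ dual to $\Lambda$. Each triangle has three distinct vertices, since $\G$ has no loops. The components of level sets containing no vertex fall into finitely many families of parallel curves. Choose one curve from each family, orient it with the higher side on its left, and isotope these curves into $N\cap S^2$. Call the collection $\mathcal C$.

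Each component of $S^2\setminus\mathcal C$ contains exactly one region $f$, and we denote it by $\Omega_f$. It is a regular neighbourhood of the component $Z_f$ of the level set through the vertex dual to $f$. The set $Z_f$ is a bouquet of loops, possibly with no loops. So $\Omega_f$ consists of a disc around $f$ and one band in $N\cap S^2$ for each loop. The bands are attached at the \emph{middle corners} of $f$: the vertices of $\Lambda$ at which $f$ meets one higher and one lower region.

Choose disjoint spheres meeting $S^2$ transversely in the curves of $\mathcal C$, each meeting $N$ in an annulus. Each sphere meets $Y_I$ in an \emph{upper} and a \emph{lower} disc. Orient both so that their boundaries run in the direction of the curve. Let $S_h$ be the union of the upper discs.

The system $S_h$ is straight. Indeed, at least one curve runs along each edge of $\Lambda$, and all that do have the higher region on their left. This gives (S1). The two ends of a twist region are both lower than its sides, or both higher. So the curves along its axis all follow the boundary of the higher side in the first case, and of the lower side in the second. This gives (S2).

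\begin{lemma}\label{bands}
The two ends of each band of $\Omega_f$ lie at pairs of pants of opposite signs.
\end{lemma}

\begin{proof}
Let $f$ be green; the red case is symmetric. The middle corners of $f$ are the endpoints of the axes that separate $f$ from higher green regions. Orient a loop of $Z_f$ with the higher side on its left. It leaves $f$ at the head of one such axis $e$ and returns at the tail of one such axis $e'$. The signs there are $\eps(e)$ and $-\eps(e')$, so we may assume $e\neq e'$.

The regions on the left of the loop are green and higher than $f$. They form a walk in $\G$ from the other side of $e$ to the other side of $e'$. Hence $e$ and $e'$ lie on a cycle whose lowest vertex is $f$, and $\eps(e)=\eps(e')$.
\end{proof}

\begin{lemma}\label{product}
For all choices of signs on the tubes, decomposing $Y_I$ along $S_h$ gives a taut sutured ball.
\end{lemma}

\begin{proof}
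First decompose along both the upper and the lower discs. There is one piece $Y_f$ for each region $f$. It consists of a ball above $\Omega_f$ and a ball below it, glued along $f$, so it is a ball. Each component $c$ of $\partial\Omega_f$ contributes two discs to $\partial Y_f$. If $c$ is higher than $f$, its upper disc lies in $R_+$ and its lower disc in $R_-$. If $c$ is lower than $f$, the opposite holds.

The rest of $\partial Y_f$ lies in $\partial N$. It consists of strips, together with one disc in the pair of pants at each middle corner. A strip along $\partial f$ lies between the upper and lower discs of one curve. A strip over a band lies between the upper discs of a higher and a lower curve, and similarly under a band. So every strip lies between a disc of $R_+$ and a disc of $R_-$. The sutures of $Y_I$ cut it transversely into rectangles, each of which joins the adjacent disc of its own sign. Thus the strips do not affect the connectivity of $R_\pm$. At a middle corner, the piece of the pair of pants is adjacent to the four discs of the two curves bordering the band. It joins the two of them that have its sign.

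By Lemma~\ref{bands}, for each band the two curves bordering it have their $R_+$ discs joined at one end of the band, and their $R_-$ discs joined at the other. The graph with a vertex for each component of $\partial\Omega_f$ and an edge for each band is dual to the bouquet $Z_f$, and so is connected. Hence $R_+$ and $R_-$ are connected, and $Y_f$ is a product.

Cutting $Y_I$ along $S_h$ alone gives the ball below $S^2$ with one ball attached along each region, which is again a ball. Each curve of $\mathcal C$ borders a band, since the two components $\Omega_f$ next to it cannot both be discs. By Lemma~\ref{bands}, every lower disc therefore meets the sutures. The lower discs decompose our ball into the products $Y_f$, so it is taut by Lemma~\ref{gabai}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the edge $e$ and the two orders of Lemma~\ref{orders}, with height functions $h$ and $h'$. By Lemma~\ref{product}, both $S_h$ and $S_{h'}$ satisfy condition (a) of Proposition~\ref{crit}.

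Some edge $e'$ does not have the same endpoints as $e$, since otherwise all crossings of $D$ would lie in one chain of bigons. The head of a twist region, and the side arc in (S2), depend only on which of its sides is higher. So $e'$ has a strand that is available for both systems, and is ascending for both or descending for both. Any strand of $e$ is available, and it is ascending for one system and descending for the other. Hence one of the two systems satisfies condition (b).
\end{proof}

\section{Twist regions of arbitrary signs}\label{proofsecond}

In this section $D$ satisfies the hypotheses of Theorem~\ref{second}. Because $D$ is prime and twist-reduced, no edge of $\Lambda$ has the same region on both sides, and two regions share at most one edge of $\Lambda$.

If some smooth region is a side of twist regions of both signs, call it $f_1$ and set $b=1$. Otherwise let $f_1,f_2$ be the two distant smooth regions and set $b=2$; the twist regions along each $f_i$ then have a single sign. Let $k_i$ be the number of twist regions along $f_i$, and put $k=\sum k_i$. Let $I$ be the set of all these twist regions, and let $S$ be the union of the discs $f_i\cap Y_I$. For any orientations of these discs, $S$ is a straight system and all strands are available.

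\begin{lemma}\label{condb}
The discs can be oriented so that condition (b) of Proposition~\ref{crit} holds.
\end{lemma}

\begin{proof}
If $b=1$, two consecutive twist regions along $f_1$ have opposite signs. The arc of $K$ in $\partial f_1$ between them joins pairs of pants of the same sign. So it continues to an ascending strand at one end and to a descending strand at the other. If $b=2$, reversing $f_2$ exchanges ascending and descending along $f_2$ and changes nothing along $f_1$.
\end{proof}

\subsection{The decomposed manifold}
A neighbourhood of $f_i$, together with the balls $V_e$ and the tubes along it, forms a ball $N_i$ meeting $S^2$ in a disc. The manifold $Y'$ is the exterior of $\nu K\cup\bigcup N_i$. The knot meets the circle $\partial N_i\cap S^2$ in $2k_i$ points. They cut it into $k_i$ \emph{side gaps} and $k_i$ \emph{end gaps}, bordering respectively the sides and the ends of the twist regions along $f_i$. These $2k_i$ gaps border distinct regions.

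The sutures of $Y_I$ that cross $\partial f_i$ combine into a single suture $\gamma_i\subset\partial N_i$. It has $k_i$ points of $K$ on each side. It crosses $S^2$ once for each of the old sutures, and these crossing points have the same cyclic order on $\gamma_i$ as on $\partial N_i\cap S^2$. Each side gap contains exactly one of them and, if $b=2$, so does each end gap. The other sutures of $Y'$ are meridians of $K$. In particular
\[
-\chi(R_+)=-\chi(R_-)=k-b .
\]

\emph{Mark} the $k$ crossing points in the side gaps if $b=1$, and the $k$ crossing points in the end gaps if $b=2$. Call the regions that they border \emph{marked} as well. Then:
\begin{itemize}
\item[($*$)] a marked region has exactly one point of $\bigcup\gamma_i$ on its boundary, and no two marked regions are adjacent across an arc of $K$.
\end{itemize}
Indeed, the marked regions around one ball have the same colour. When $b=2$, a failure of ($*$) involving both balls would give a path from $f_1$ to $f_2$ crossing $D$ at most three times.

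\subsection{An Euler characteristic count}

\begin{lemma}\label{count}
Let $F$ be a compact orientable surface without closed components, properly embedded in the exterior of $\bigcup N_i$ and transverse to $K$, with $\partial F=\bigcup\gamma_i$. Then
\[
\kappa(F):=|F\cap K|-\chi(F)\ \ge\ k-b .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: standard position.}
For $e\notin I$, the ball $V_e$ can be shrunk along $K$ to a neighbourhood of a short arc joining its strands. So we may assume that $F$ meets $V_e$ in $p_e\ge0$ parallel discs separating the strands, which we call \emph{saddles}. We may also assume that the boundary of each saddle meets $S^2$ minimally. It then has $n(e)$ points on each side arc and one at each end of $e$. Of the $2n(e)+2$ arcs between these points, $2n(e)-2$ go from one side arc to the other. Call these \emph{long}.

Among all surfaces as in the statement and in this position, transverse to $S^2$, take one minimising first $\kappa$, then $p=\sum p_e$, and then the number of circles of $F\cap S^2$ contained in regions. There are no such circles. Otherwise we compress along an innermost one and discard a closed component if one appears; this increases neither $\kappa$ nor $p$.

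Moreover, no arc of $F\cap S^2$ inside a region has both ends on one side arc of some $V_e$, $e\notin I$. Otherwise an outermost such arc cuts a disc $\Delta$ off the region. If its ends lie on different saddles, an isotopy across $\Delta$ removes both saddles. If they lie on the same saddle, $\Delta$ extends into $V_e$ to a disc which meets $K$ once and meets $F$ only in its boundary. Surgery along this disc preserves $\kappa$ and allows us to remove the saddle. If a closed component appears, it meets $K$ at least twice, so discarding it does not increase $\kappa$. Both cases contradict minimality.

\emph{Step 2: a graph on $F$.}
Cap off the curves $\gamma_i$ with discs. In the resulting closed surface consider the graph $\Theta$ whose vertices are the $b$ caps and the $p$ saddles. Its edges are those arcs of $F\cap S^2$, outside all the balls, that have at least one end on a saddle. Edges may pass through points of $F\cap K$, which we call \emph{punctures}. A puncture is \emph{internal} if it lies on an edge with both ends on saddles. Let $q$ be the number of punctures that are not internal.

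A \emph{circuit} is a boundary component of a regular neighbourhood of $\Theta$, other than one surrounding an isolated cap. It runs alternately along edges and \emph{corners} of vertices. If there are $E$ edges and $C$ circuits, the closed surface has Euler characteristic at most $(b+p)-E+(C+b)$. So $-\chi(F)\ge E-C-p-b$. Let $\ell(z)$ be the number of corners of a circuit $z$ plus the number of times it passes an internal puncture. Every edge is traversed twice by circuits, and so
\begin{equation}\label{euler}
\kappa(F)\ \ge\ q-b-p+\sum_z\Bigl(\frac{\ell(z)}2-1\Bigr).
\end{equation}

\emph{Step 3: short circuits.}
A circuit $z$ that avoids the caps projects to a closed curve in $S^2$ crossing $\Lambda$ exactly $\ell(z)$ times, its long corners being the crossings with axes. Hence $\ell(z)\ge2$. If $\ell(z)=2$ and $z$ has a long corner, then it crosses the same axis twice. One of its edges then lies in a region and has both ends on one side arc, contrary to Step 1.

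A circuit through a cap also has $\ell(z)\geq2$, since it passes through a saddle. Call it \emph{exceptional} if $\ell(z)=2$ and its corner at the saddle is long. Its two edges then join some $N_i$ to the two different side arcs of some $V_e$. They are consecutive along $\gamma_i$, and so are consecutive around $N_i\cap S^2$ among the edges joining $N_i$ to $V_e$. Disjoint arcs joining two discs in $S^2$ have the same cyclic order around both discs, up to reversal. In the cyclic order around $V_e$ there are at most two steps from one side arc to the other. So at most $2b\le4$ long corners in $V_e$ belong to exceptional circuits.

Every other circuit containing a long corner has $\ell(z)\ge3$, and so contributes at least $1/6$ per long corner to the sum in \eqref{euler}. If $\G$ has no triangles, a circuit with $\ell(z)=3$ has at most two long corners, and $1/6$ improves to $1/4$. Let $\rho$ be $1/6$ or $1/4$ accordingly, and let $J=\{e\notin I: p_e>0\}$. Then
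\begin{equation}\label{area}
\sum_z\Bigl(\frac{\ell(z)}2-1\Bigr)-p\ \ge\ \sum_{e\in J}\Bigl(\rho\bigl((2n(e)-2)p_e-4\bigr)-p_e\Bigr)\ \ge\ 2|J| .
\end{equation}
For the last inequality, each term is at least $(8p_e-2)/3$ when $\rho=1/6$ and $n(e)\geq12$. It is at least $3p_e-1$ when $\rho=1/4$ and $n(e)\ge9$.

\emph{Step 4: marked points.}
Follow the arc of $F\cap S^2$ starting at a marked point. If it contains a puncture, assign the first one to that point. This puncture is not internal. No puncture is assigned twice, because by ($*$) an arc joining two marked points contains at least two punctures. If the arc contains no puncture, then by ($*$) it ends on a saddle in a ball $V_e$ bordering the marked region. By ($*$) again, each $V_e$ borders at most two marked regions. Hence $q\ge k-2|J|$. Together with \eqref{euler} and \eqref{area}, this gives $\kappa(F)\ge k-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
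By Proposition~\ref{crit} and Lemma~\ref{condb}, it suffices to show that $Y'$ is connected and taut. It is the exterior of a connected graph in $S^3$, so it is connected and irreducible.

Take a surface representing $[R_+]=[R_-]$ relative to the sutures. By joining oppositely oriented boundary circles with annuli, which does not increase its norm, we may assume that it has exactly one boundary circle along each $\gamma_i$. Keep only the components meeting some $\gamma_i$, and cap their meridional boundary circles with meridian discs of $K$. Lemma~\ref{count} shows that the norm is at least $k-b$. So $R_+$ and $R_-$ are norm minimising.

No meridian bounds a disc in $Y'$, since no sphere meets $K$ once. Hence the components of $R_\pm$ that miss the $\gamma_i$, which are meridional annuli, are incompressible. Compressing any other component would raise the Euler characteristic. The pieces missing the $\gamma_i$ would have $\chi\le0$, so after discarding them we would contradict Lemma~\ref{count}. Thus $Y'$ is taut.
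\end{proof}

\section{Applications: braid closures and plats}\label{applications}

\begin{proof}[Proof of Corollary~\ref{braids}]
The closure is a knot, so every generator occurs somewhere with an odd exponent, of absolute value at least three. Each twist region of the closed braid diagram therefore consists of one or more powers of a single generator. There is more than one twist region, and $\G$ has no loops. The generators of odd index give the edges of one of $\G_g$, $\G_r$, and those of even index give the edges of the other. So the edges of each block have a single sign, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{parallel}]
Let $w$ be the winding number of $D$ around a region, measured from a fixed base point. At each twist region, $w$ takes values $a-1$ and $a+1$ on the sides and the value $a$ on the ends, for some $a$. So $\G$ has no triangles, and the regions where $w$ is maximal or minimal are smooth. Call these regions extremal.

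If $\max w-\min w\ge4$, or if some extremal region is a side of twist regions of both signs, then Theorem~\ref{second} applies. Otherwise every edge of $\G$ has an extremal endpoint, and all edges at an extremal vertex have the same sign. Then Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{plats}]
Each short row gives a component of $\G$ that is a path. Each long row gives a cycle of length $m$ through the outer region, and these cycles have no other vertex in common. So they are the only $2$-connected subgraphs. Such a cycle has two consecutive edges of the same sign unless $m$ is even and the signs alternate along the row. This gives condition (1) of Theorem~\ref{main}. Each edge of a short row is a block, which gives condition (2).
\end{proof}

\end{document}
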